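\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title[The noncommutative Noether's problem]{A dimension count for the noncommutative Noether's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G\subset GL_n(\mathbb{Z})$ act on the $n$-th complex Weyl skew field. Tikaradze showed that if the fixed skew field is isomorphic to the whole one, then $\Fp(x_1,\dots,x_n)^G$ is stably rational for almost every prime $p$. He deduced that the noncommutative Noether's problem of Alev and Dumas has a negative answer. We give an elementary proof of his theorem. Only the Weyl relations and one inequality between dimensions are carried to characteristic $p$, and the rest is linear algebra.
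\end{abstract}

\maketitle

An extension of a field $F$ is \emph{rational} if it is purely transcendental, and \emph{stably rational} if it becomes rational once finitely many indeterminates are adjoined. Noether's problem is to decide, for a finite group $G$ of permutations of $x_1,\dots,x_n$, whether $F(x_1,\dots,x_n)^G$ is rational. Swan \cite{Sw} found that this can fail for $F=\mathbb{Q}$. Saltman \cite{S} then produced, for each prime $\ell$, finite $\ell$-groups $G$ with the following property: if $F$ is algebraically closed of characteristic different from $\ell$, then the invariant field $F(x(g),\,g\in G)^G$ of the regular representation is not stably rational.

The question has a counterpart for the Weyl algebra $A_n(F)$, which has generators $x_1,\dots,x_n,y_1,\dots,y_n$ and relations
\begin{equation}\label{weyl}
[y_i,x_j]=\delta_{ij},\qquad [x_i,x_j]=[y_i,y_j]=0.
\end{equation}
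We write $D_n(F)$ for its skew field of fractions. An invertible matrix acts on both, linearly on the $x_i$ and by its inverse transpose on the $y_i$. As usual, isomorphisms are linear over the ground field.

\begin{problem}[Alev and Dumas \cite{AD}]
For which finite groups $G\subset GL_n(\C)$ is $D_n(\C)^G\cong D_n(\C)$?
\end{problem}

Complex reflection groups have this property \cite{EFOS}, and so does every $G$ for which $\C(x_1,\dots,x_n)^G$ is rational \cite{FS}. The purpose of this note is to give a simpler proof of the following partial converse.

\begin{theorem}[Tikaradze \cite{T}]\label{main}
Suppose that a finite subgroup $G$ of $GL_n(\mathbb{Z})$ satisfies $D_n(\C)^G\cong D_n(\C)$. Then $\Fp(x_1,\dots,x_n)^G$ is stably rational for all but finitely many primes $p$. Consequently $D_n(\C)^G\not\cong D_n(\C)$ when $G$ is one of Saltman's groups in its regular representation, $n=|G|$.
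\end{theorem}

The proof in \cite{T} reduces the isomorphism modulo $p$ by Premet's method of clearing denominators \cite{P}; that method is written out and put in first-order form by Mariano and Schwarz \cite{MS}. The center of the fixed skew field is then computed from the theory of outer actions \cite{M} and from the description of the center of crystalline differential operators \cite{BMR}, applied to a quotient variety.

We keep Tikaradze's idea of looking at $\Fp(x_i^p,y_i^p)^G$, but need none of these three tools. In place of the isomorphism we reduce the inequality $\dim_{D_n(\C)^G}D_n(\C)\le|G|$, and a dimension count then exhibits $2n$ generators of that field. The devices used along the way are known. Ultraproducts were applied to Weyl algebras by Tsuchimoto \cite{Ts}. The monomial basis in Lemma \ref{count} is familiar from the study of their endomorphisms, see \cite{Ts,LT}. We also include the short classical proofs of Artin's inequality and of the no-name lemma.

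We recall that $A_n(F)$ is a noetherian domain with basis the ordered monomials $x^\alpha y^\beta$, and that $A_n(\C)$ is simple \cite[Chapter 1]{MR}. Call $u_1,\dots,u_n,v_1,\dots,v_n$ a \emph{Weyl system} if they satisfy \eqref{weyl} with $u_i,v_i$ in place of $x_i,y_i$. For such a system,
\begin{equation}\label{der}
[v_i,u^\alpha v^\beta]=\alpha_i\,u^{\alpha-\epsilon_i}v^\beta,\qquad
[u^\alpha v^\beta,u_i]=\beta_i\,u^\alpha v^{\beta-\epsilon_i},
\end{equation}
where $\epsilon_i$ is the $i$-th unit vector. So in characteristic $p$ the elements $u_i^p,v_i^p$ commute with all $u_j,v_j$. In particular $D_n(\Fp)$ has the central subfield
$$Z=\Fp(x_1^p,\dots,x_n^p,y_1^p,\dots,y_n^p),$$
a rational function field in $2n$ variables. The $p^{2n}$ monomials $x^\alpha y^\beta$ with $0\le\alpha_i,\beta_i<p$ are linearly independent over $Z$. Their span is a finite-dimensional domain over $Z$, hence a skew field, hence all of $D_n(\Fp)$. Thus
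$$\dim_Z D_n(\Fp)=p^{2n}.$$
An integer matrix transforms the $x_i^p$ exactly as it does the $x_i$, and the $y_i^p$ exactly as the $y_i$, because the Frobenius map is additive on commuting elements and fixes $\mathbb{F}_p$.

From now on $G\subset GL_n(\mathbb{Z})$ is finite, and vector spaces over skew fields are left vector spaces. The first lemma is all that we take from characteristic $0$.

\begin{lemma}\label{transfer}
Assume $D_n(\C)^G\cong D_n(\C)$. Then for all but finitely many primes $p$ there is a Weyl system in $D_n(\Fp)^G$ such that
$$\dim_E D_n(\Fp)\le|G|,$$
where $E$ is the skew subfield generated by this system and $\Fp$.
\end{lemma}

\begin{proof}
Put $D=D_n(\C)$. By assumption the skew field $D^G$ is generated by $\C$ and a Weyl system $u_i,v_i$.

First, $\dim_{D^G}D\le|G|$, by Artin's argument. Given $a_1,\dots,a_r\in D$ with $r>|G|$, the equations $\sum_jc_j\,g(a_j)=0$, $g\in G$, have a nonzero solution $(c_j)\in D^r$. Take one with the fewest nonzero entries, scaled so that some entry is $1$. For $h\in G$, the solution $(h(c_j)-c_j)$ has fewer nonzero entries, so it vanishes. Hence all $c_j$ lie in $D^G$, and the equation for $g=1$ is a linear dependence among the $a_j$.

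Choose a basis $e_1=1,e_2,\dots,e_m$ of $D$ over $D^G$, so that $m\le|G|$. Then
\begin{equation}\label{span}
e_jz\in D^Ge_1+\dots+D^Ge_m\qquad(1\le j\le m,\ \ z\in\{x_i,y_i:1\le i\le n\}).
\end{equation}

Suppose the conclusion fails for an infinite set $P$ of primes, and fix a nonprincipal ultrafilter $\U$ on $P$. For rings $R_p$, let $\prod_\U R_p$ be the ring of sequences $(r_p)_{p\in P}$, two sequences being identified when they agree on a member of $\U$. It is a skew field if all $R_p$ are. The field $\prod_\U\Fp$ is algebraically closed, of characteristic $0$, and of the cardinality of the continuum. By Steinitz's theorem we may identify it with $\C$.

Write $D_p=D_n(\Fp)$. Sending $x_i,y_i$ to the constant sequences defines a $\C$-algebra map $A_n(\C)\to\prod_\U D_p$. It is injective since $A_n(\C)$ is simple, and it commutes with $G$ since $G$ consists of integer matrices. It therefore extends to a $G$-equivariant embedding
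$$D\subset\textstyle\prod_\U D_p.$$
Represent $u_i,v_i,e_j$ by sequences $(u_{i,p}),(v_{i,p}),(e_{j,p})$, with $e_{1,p}=1$. Let $E_p\subset D_p$ be the skew subfield generated by $\Fp$ and the $u_{i,p},v_{i,p}$. Then $\prod_\U E_p$ is a skew field containing $\C$ and all $u_i,v_i$, so it contains $D^G$.

The Weyl relations for $u_i,v_i$, their $G$-invariance, and \eqref{span} are finitely many conditions, and each holds coordinatewise on a member of $\U$. So there is a prime $p\in P$ for which the $u_{i,p},v_{i,p}$ form a Weyl system in $D_p^G$ and the space
$$M=E_pe_{1,p}+\dots+E_pe_{m,p}$$
is stable under right multiplication by all $x_i,y_i$. Let $0\ne a\in A_n(\Fp)$. Right multiplication by $a$ is an injective $E_p$-linear map of the finite-dimensional space $M$ to itself, so it is bijective. Thus $M$ is stable under right multiplication by both $a$ and $a^{-1}$, hence by all of $D_p$. As $1\in M$, we get $M=D_p$. So $\dim_{E_p}D_p\le m\le|G|$, contrary to $p\in P$.
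\end{proof}

The second lemma turns this inequality into generators for $Z^G$.

\begin{lemma}\label{count}
Let $p$ be a prime such that $G\to GL_n(\mathbb{F}_p)$ is injective, and let $u_i,v_i\in D_n(\Fp)^G$ be a Weyl system as in the conclusion of Lemma \ref{transfer}. Then $Z^G$ is equal to
$$L=\Fp(u_1^p,\dots,u_n^p,v_1^p,\dots,v_n^p).$$
\end{lemma}

\begin{proof}
Put $D=D_n(\Fp)$, and let $B$ be the family of $p^{2n}$ monomials $u^\alpha v^\beta$ with $0\le\alpha_i,\beta_i<p$. Consider a combination $f=\sum c_{\alpha\beta}u^\alpha v^\beta$ of these, with $c_{\alpha\beta}\in Z$ not all zero. Pick $(\alpha,\beta)$ of largest total degree with $c_{\alpha\beta}\neq0$. For each $i$, apply $[v_i,\,\cdot\,]$ to $f$ exactly $\alpha_i$ times and $[\,\cdot\,,u_i]$ exactly $\beta_i$ times. By \eqref{der} the result is $\alpha!\,\beta!\,c_{\alpha\beta}\ne0$.

In particular $f\ne0$, so $B$ is linearly independent over $Z$, and is a basis of $D$ because $\dim_ZD=p^{2n}$. The same computation shows that if $f$ commutes with all $u_i,v_i$, then $\alpha=\beta=0$, that is, $f\in Z$. This applies to $u_i^p$ and $v_i^p$, which are also $G$-invariant. Therefore $L\subset Z^G$.

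By the Weyl relations, the $L$-span of $B$ is a subring of $E$. Being a finite-dimensional domain over $L$, it is a skew field, and so it equals $E$. Hence $\dim_LE=p^{2n}$, and
$$[Z:L]\,p^{2n}=\dim_LD=\dim_ED\cdot\dim_LE\le|G|\,p^{2n}.$$
On the other hand $G$ acts faithfully on $Z$, so $[Z:Z^G]=|G|$. It follows that $L=Z^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For all large $p$ the map $G\to GL_n(\mathbb{F}_p)$ is injective, so by the two lemmas $Z^G$ is generated over $\Fp$ by $2n$ elements. Its transcendence degree is $2n$, so it is rational.

It remains to apply the no-name lemma. The group $G$ acts faithfully on $K=\Fp(x_1^p,\dots,x_n^p)$ and preserves $W=Ky_1^p\oplus\dots\oplus Ky_n^p$. If a $K$-linear form $\lambda$ on $W$ kills all fixed vectors, then
$$0=\lambda\Big(\sum_{g\in G}g(cw)\Big)=\sum_{g\in G}g(c)\,\lambda(gw)\qquad(c\in K,\ w\in W),$$
and $\lambda=0$ by the linear independence of field automorphisms. So $W$ has a basis $t_1,\dots,t_n$ of fixed vectors. These arise from the $y_i^p$ by an invertible linear substitution over $K$, so they are algebraically independent over $K$ and $Z=K(t_1,\dots,t_n)$. Therefore
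$$Z^G=K^G(t_1,\dots,t_n),$$
and $K^G$ is stably rational. Since $x_i\mapsto x_i^p$ defines a $G$-equivariant $\Fp$-isomorphism $\Fp(x_1,\dots,x_n)\to K$, the first assertion follows.

Finally, the regular representation of one of Saltman's $\ell$-groups consists of integer matrices, and its invariant field over $\Fp$ is not stably rational for any $p\neq\ell$. By the first assertion, $D_n(\C)^G\not\cong D_n(\C)$ for such a group.
\end{proof}

\begin{thebibliography}{EFOS}

\bibitem[AD]{AD}
J.~Alev, F.~Dumas, {\em Op\'erateurs diff\'erentiels invariants et probl\`eme de Noether}, Studies in Lie Theory, Birkh\"auser, Boston, 2006.

\bibitem[BMR]{BMR}
R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, {\em Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. (2) 167 (2008), 945--991.

\bibitem[EFOS]{EFOS}
F.~Eshmatov, V.~Futorny, S.~Ovsienko, J.~Schwarz, {\em Noncommutative Noether's problem for complex reflection groups}, Proc. Amer. Math. Soc. 145 (2017), 5043--5052.

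\bibitem[FS]{FS}
V.~Futorny, J.~Schwarz, {\em Noncommutative Noether's problem vs classic Noether's problem}, Math. Z. 295 (2020), 1323--1335.

\bibitem[LT]{LT}
N.~Lauritzen, J.~F.~Thomsen, {\em The graph of a Weyl algebra endomorphism}, arXiv:1904.03128.

\bibitem[MS]{MS}
H.~L.~Mariano, J.~Schwarz, {\em Gelfand--Kirillov conjecture as a first-order formula}, arXiv:2009.03387.

\bibitem[MR]{MR}
J.~C.~McConnell, J.~C.~Robson, {\em Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[M]{M}
S.~Montgomery, {\em Fixed rings of finite automorphism groups of associative rings}, Lecture Notes in Math. 818, Springer, 1980.

\bibitem[P]{P}
A.~Premet, {\em Modular Lie algebras and the Gelfand--Kirillov conjecture}, Invent. Math. 181 (2010), 395--420.

\bibitem[S]{S}
D.~Saltman, {\em Noether's problem over an algebraically closed field}, Invent. Math. 77 (1984), 71--84.

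\bibitem[Sw]{Sw}
R.~Swan, {\em Invariant rational functions and a problem of Steenrod}, Invent. Math. 7 (1969), 148--158.

\bibitem[T]{T}
A.~Tikaradze, {\em The noncommutative Noether's problem is almost equivalent to the classical Noether's problem}, arXiv:2104.08674.

\bibitem[Ts]{Ts}
Y.~Tsuchimoto, {\em Endomorphisms of Weyl algebra and $p$-curvatures}, Osaka J. Math. 42 (2005), 435--452.

\end{thebibliography}
\end{document}
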